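\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfsig}{\boldsymbol{\sigma}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Codes Approaching the Sphere-Packing Bound for Multiple Deletions over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levenshtein's bounds place the optimal redundancy of a $q$-ary code of length $n$ that corrects $t$ deletions between roughly $t\log q+t\log n$ and $t\log q+2t\log n$ bits. We close this gap for every fixed $t$ and all alphabets of superpolynomial size, by showing that the optimal redundancy is $t\log q+(t+o(1))\log n$. We first describe a system of parity checks that supplies every deleted symbol with its own Varshamov--Tenengolts-type syndrome, although only $t$ such syndromes are paid for. We then use it to construct codes whose redundancy is optimal up to an additive constant when $\log q\geq n^{\delta}$. Finally, we obtain redundancy $t\log q+(t+\varepsilon)\log n$ over alphabets of size polynomial in $n$. All of the codes can be encoded and decoded in polynomial time.
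\end{abstract}

\section{Introduction}\label{sec:intro}

A code of length $n$ corrects $t$ deletions if no two of its codewords have a common subsequence of length $n-t$. Let $r(n,q,t)$ denote the smallest redundancy, in bits, of such a code over an alphabet of size $q$. For fixed $t$, the sphere-packing and greedy arguments of Levenshtein~\cite{Lev66,Lev02} give
\begin{equation}\label{eq:lev}
t\log q+t\log n-O(1)\;\leq\; r(n,q,t)\;\leq\; t\log q+2t\log n+O(1).
\end{equation}
The term $t\log q$ accounts for the values of the deleted symbols, and the remaining term for their positions. For one deletion, the lower bound is attained by the Varshamov--Tenengolts (VT) codes~\cite{VT65,Lev66} and by their nonbinary versions~\cite{Ten84}. For $t\geq 2$, finding the right coefficient of $\log n$ is a long-standing problem.

Most of the work on this problem concerns small alphabets. Alon \emph{et al.}~\cite{ABGHK} lowered the binary upper bound by a term of order $\log\log n$, and En Gad~\cite{EnGad} recently reduced the coefficient $2t$ to $2t-1$ for every fixed alphabet. Efficient binary codes with logarithmic redundancy first appeared in~\cite{BGZ}. The coefficient $2t$ has since been reached by efficient constructions, first for two deletions~\cite{GH} and then in general~\cite{BWHV,GSY}.

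Large alphabets arise whenever the unit that may be lost is a block of data, such as a packet without a sequence number or a row of an array~\cite{WBWY}. In this regime, Sima, Gabrys and Bruck~\cite{SGB} obtained redundancy $O(t\log q)$. Schaller, Toesca and Vu~\cite{STV}, whose work is the closest to ours, obtained $t\log q+(3t-1)\log n+O(t)$ for $q>n^{2+\varepsilon}$. Systematic codes for two deletions with three redundant symbols are given in~\cite{GZ}. When $n$ is fixed and $q$ tends to infinity, hypergraph matchings show that the sphere-packing bound is asymptotically tight~\cite{KTW}. To our knowledge, however, the coefficient $t$ has not been attained for any $t\geq 2$ and any alphabet of size subexponential in $n$, even nonconstructively.

We show that $t$ is the right coefficient as soon as the alphabet is superpolynomial. More precisely, for every fixed $t\geq 2$ there is a constant $C$ such that
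\begin{equation}\label{eq:main}
r(n,q,t)=t\log q+t\log n+O\!\left(\frac{\log^2 n}{\log q}+\log\log n\right)\qquad\text{for all } q\geq n^{C}.
\end{equation}
Thus the largest code has $q^{n-t}/n^{t+o(1)}$ codewords whenever $q=n^{\omega(1)}$, and every coefficient $t+\varepsilon$ is achieved over alphabets of polynomial size. If $\log q\geq n^{\delta}$ for a fixed $\delta>0$, the error term in~\eqref{eq:main} may be replaced by $O(1)$, which determines the size of the largest code up to a constant factor. The codes have deterministic polynomial-time encoders and decoders. Our method needs long symbols, and it does not resolve the problem for fixed alphabets.

The starting point is the analysis of mismatched VT decoding by Gabrys, Yaakobi and Milenkovic~\cite{GYM}. They first recover the value of a deleted bit, and then regard its reinsertion in a wrong place as a series of adjacent transpositions. Each transposition changes the VT syndrome by at most one, so the syndrome still measures the displacement of the bit when a few other transpositions have occurred. We apply this idea to $t$ deletions, with the other $t-1$ misplaced symbols as the source of the extra transpositions. These are no longer few, and each deleted symbol therefore needs a syndrome weighted in its own favor. The difficulty is that the encoder does not know which $t$ of the $n$ weighted syndromes will be needed. We resolve it by adding the syndromes to the parity checks that protect the symbol values. When the decoder eliminates the missing values from these checks, exactly the $t$ required syndromes remain.

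Several other ingredients are borrowed. The elimination is that of Forney's erasure decoder~\cite{Forney}. Splitting a word into a set and a permutation follows~\cite{STV}, and the set is protected by power sums as in~\cite{GS}. VT syndromes of indicator vectors were used for deletions in~\cite{SRB}, and markers that the deletions leave intact were used in~\cite{BGZ}. Our weights are built from Reed--Solomon codewords in the manner of Kautz and Singleton~\cite{KS}.

Section~\ref{sec:notation} fixes the notation and records two elementary facts. Section~\ref{sec:reduction} reduces the design of codes to the design of what we call locators. Section~\ref{sec:constant} gives a simple locator, and with it the codes that are optimal up to an additive constant. Section~\ref{sec:poly} gives a second locator and proves~\eqref{eq:main}.

\section{Definitions and Notation}\label{sec:notation}

Logarithms are to base two, $[n]=\{1,\ldots,n\}$, and $2\leq t<n$. The redundancy of a code $\cC$ of length $n$ over an alphabet of size $q$ is $n\log q-\log|\cC|$. In asymptotic statements, $t$ is fixed and $n$ tends to infinity. Implied constants may depend on $t$, and on $\delta$ or $\varepsilon$ where these appear, but never on $q$. A code that corrects $t$ deletions also corrects any combination of at most $t$ insertions and deletions~\cite{Lev66}, so we consider exactly $t$ deletions throughout.

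We need the lower bound in~\eqref{eq:lev} in a form that is uniform in $q$. A proof is included in Appendix~\ref{app:packing}.

\begin{claim}\label{cl:packing}
If $q\geq n^{3t+3}$, then $r(n,q,t)\geq t\log q+t\log n-\log t!-o(1)$.
\end{claim}

Let $S_n$ be the set of orderings $\pi=(\pi_1,\ldots,\pi_n)$ of $[n]$, and let $\pos_\pi(v)$ be the position of $v$ in $\pi$. For a set $A\subseteq[n]$, we write $\pi\setminus A$ for the sequence left after the elements of $A$ are deleted, and we call its entries \emph{survivors}. For $z\in A$, let $\gap_\pi(z)$ be the number of survivors that precede $z$ in $\pi$.

Suppose that $\pi\setminus A=\pi'\setminus A$. One may think of $\pi'$ as the output of a decoder that reinserted the right elements in possibly wrong places. The \emph{displacement} of $v\in[n]$ is
\[
\Delta_v=\pos_{\pi'}(v)-\pos_\pi(v).
\]
If $\Delta_z=0$ for all $z\in A$, then $\pi=\pi'$.

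\begin{example}\label{ex:perm}
Let $A=\{1,5\}$, $\pi=(3,1,6,2,5,4)$ and $\pi'=(3,6,2,1,4,5)$. Both orderings reduce to $(3,6,2,4)$. We have $\gap_\pi(1)=1$ and $\gap_{\pi'}(1)=3$. The displacements are $\Delta_1=2$, $\Delta_5=1$, $\Delta_3=0$ and $\Delta_2=\Delta_4=\Delta_6=-1$.
\end{example}

When a reinserted element slides past a survivor, each of the two moves by one position. The next claim is the form of this observation that we will use.

\begin{claim}\label{cl:slide}
If $\pi\setminus A=\pi'\setminus A$, then $\sum_{v\notin A}|\Delta_v|\leq\sum_{z\in A}|\Delta_z|$.
\end{claim}
\begin{IEEEproof}
For $i\in[n-1]$, say that $v$ crosses $i$ if exactly one of $\pos_\pi(v)$ and $\pos_{\pi'}(v)$ is at most $i$. Then $v$ crosses exactly $|\Delta_v|$ indices. For each $i$, equally many elements cross $i$ in the two directions. The survivors keep their relative order, so those that cross $i$ all do so in the same direction. Hence at least as many elements of $A$ cross $i$ in the opposite direction. Summing over $i$ proves the claim.
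\end{IEEEproof}

Table~\ref{tab:notation} lists the symbols used in the remaining sections.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{Frequently Used Notation.}\label{tab:notation}
\begin{tabular}{c l c}
Symbol & Meaning & Introduced in\\ \hline
$\pos_\pi(v)$, $\gap_\pi(z)$, $\Delta_v$ & Position, number of preceding survivors, and displacement. & Section~\ref{sec:notation}\\
$F_k(\pi)$, $B$, $p$ & The syndromes of a locator, their number, and their modulus. & Definition~\ref{def:locator}\\
$Q_{A,z}(\pi)$ & The combination of syndromes that is delivered for $z\in A$. & Definition~\ref{def:locator}\\
$\K$, $\xi(v)$ & The field $\F_{p^t}$, and the label of $v$ in it. & Section~\ref{sec:reduction}\\
$\tau_v$, $\bfc_v$, $\bfd_v$ & The tag, payload and filler of the symbol of rank $v$. & Section~\ref{sec:reduction}, Part 1\\
$g_v$ & The polynomial attached to rank $v$. & Section~\ref{sec:reduction}, Part 2\\
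$v[j]$, $\ell$, $D$, $M$ & The signature of $v$, and its length, dimension and alphabet size. & Section~\ref{sec:constant}
\end{tabular}
\end{table}

\section{Deletion-Correcting Codes from Locators}\label{sec:reduction}

We begin with a small example of the mechanism behind the construction.

\begin{example}\label{ex:forney}
Let $c_1,\ldots,c_n\in\F_p$, where $p>n$ is a prime, and suppose that
\[
\sum_v c_v=F_0,\qquad \sum_v v\,c_v=F_1,\qquad \sum_v v^2c_v=F_2,
\]
for three quantities $F_0,F_1,F_2$ that the decoder does not know. If $c_u$ and $c_z$ are erased, the decoder can still evaluate
\[
\sum_v (v-u)(v-z)\,c_v=uzF_0-(u+z)F_1+F_2 .
\]
It learns one linear combination of the three quantities, and the erasure pattern decides which one. If this combination, together with its other knowledge, allows it to find $F_0$ and $F_1$, then it can also recover $c_u$ and $c_z$. Only one check has been spent beyond the two that the erasures require.
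\end{example}

In our codes, the unknown quantities are syndromes that depend on the order of the symbols. The following definition describes the combinations that we are able to deliver, and what they must accomplish.

\begin{definition}\label{def:locator}
Let $p>n$ be a prime and let $1\leq B\leq n/2$. Consider functions
\[
a_k:[n]\to\F_p\setminus\{0\},\qquad b_k:[n]\to\F_p,\qquad F_k:S_n\to\F_p,\qquad k\in[B].
\]
For a set $A\subseteq[n]$ of size $t$ and for $z\in A$, put
\begin{equation}\label{eq:Q}
Q_{A,z}(\pi)=\sum_{k=1}^{B}\Big(b_k(z)\prod_{u\in A\setminus\{z\}}a_k(u)\Big)F_k(\pi).
\end{equation}
The functions form a \textbf{$(B,p)$-locator} if, for every such $A$ and all $\pi\neq\pi'$ with $\pi\setminus A=\pi'\setminus A$, there is a $z\in A$ with $Q_{A,z}(\pi)\neq Q_{A,z}(\pi')$.
\end{definition}

For the rest of this section, fix a $(B,p)$-locator and an alphabet size
\begin{equation}\label{eq:qbig}
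q\geq n^2p^{2tB}.
\end{equation}
We will construct a code with redundancy $t\log q+t\log p+O(1)$. Note that the number $B$ of syndromes affects the alphabet size, but not the redundancy.

\textbf{Part 1. Splitting the symbols.} Let $\K=\F_{p^t}$. Let $s\geq0$ be the largest integer with $n^2p^{2tB+s}\leq q$, and let $N=\lfloor q/p^{2tB+s}\rfloor$. Then $n^2\leq N<n^2p$. We use only $q_0=Np^{2tB+s}$ letters of the alphabet, where
\begin{equation}\label{eq:q0}
q_0\geq q-p^{2tB+s}\geq q\,(1-n^{-2}),
\end{equation}
and we identify these letters with the triples
\[
(\tau,\bfc,\bfd)\in\{0,\ldots,N-1\}\times\K^{2B}\times\F_p^{s}.
\]
The three components are the \emph{tag}, the \emph{payload} and the \emph{filler}. The filler serves only to use up the rest of the alphabet.

The tags in a codeword will be distinct. The symbol with the $v$-th smallest tag is said to have \emph{rank} $v$, and it is denoted by $(\tau_v,\bfc_v,\bfd_v)$. Reading the ranks of the symbols from left to right gives an ordering $\pi\in S_n$.

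\textbf{Part 2. Attaching a polynomial to each rank.} Fix a basis $\gamma_0,\ldots,\gamma_{t-1}$ of $\K$ over $\F_p$, and let
\[
\xi(v)=\sum_{j=0}^{t-1}v^j\gamma_j,\qquad v\in[n].
\]
Since $p>n$, the Vandermonde determinant shows that any $t$ of these labels are linearly independent over $\F_p$. Fix also distinct points $\theta_1,\ldots,\theta_B\in\K$. We write $\partial f$ for the formal derivative of a polynomial $f$.

\begin{lemma}\label{lem:moduli}
There are pairwise coprime polynomials $g_1,\ldots,g_n\in\K[X]$, each of degree $2B$, such that
\begin{equation}\label{eq:hermite}
g_v(\theta_k)=a_k(v)\quad\text{and}\quad \partial g_v(\theta_k)=b_k(v)\,\xi(v)\qquad\text{for all } v\in[n],\ k\in[B].
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Hermite interpolation, for each $v$ there is a polynomial $\rho_v$ of degree less than $2B$ with the values and derivatives in~\eqref{eq:hermite}. Let $\Pi=\prod_k(X-\theta_k)^2$. For every nonzero $\eta\in\K$, the polynomial $\rho_v+\eta\Pi$ has degree $2B$ and also satisfies~\eqref{eq:hermite}.

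Suppose that $g_1,\ldots,g_{v-1}$ have been chosen. They have at most $2B(n-1)$ roots in an algebraic closure of $\K$. None of these is a root of $\Pi$, because the functions $a_k$ do not vanish. Each of them is therefore a root of $\rho_v+\eta\Pi$ for at most one $\eta$. As $2B(n-1)+1\leq n^2<|\K|$, some nonzero $\eta$ avoids them all, and we take $g_v=\rho_v+\eta\Pi$.
\end{IEEEproof}

\textbf{Part 3. Imposing the parity checks.} Let $P$ be a prime with $N\leq P\leq 2N$, and let $\bfsig=(\sigma_1,\ldots,\sigma_t)\in\F_P^t$. For $f\in\K[X]$, we identify the remainder $f\bmod g_v$ with its coefficient vector in $\K^{2B}$, and $\langle\cdot,\cdot\rangle$ denotes the standard bilinear form. The code $\cC(\bfsig)$ consists of all words of length $n$ with distinct tags such that
\begin{align}
&\sum_{v=1}^n\tau_v^{\,j}\equiv\sigma_j \pmod P &&\text{for } j=1,\ldots,t,\label{eq:C1}\\
&\sum_{v=1}^n\langle\bfc_v,\,f\bmod g_v\rangle=\sum_{k=1}^B \partial f(\theta_k)\,F_k(\pi) &&\text{for all } f\in\K[X] \text{ with } \deg f\leq 2tB,\label{eq:C2}\\
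&\sum_{v=1}^n v^j\,\bfd_v=\boldsymbol{0} &&\text{for } j=0,\ldots,t-1.\label{eq:C3}
\end{align}
The order of the symbols enters only through the right-hand side of~\eqref{eq:C2}.

\begin{theorem}\label{th:reduction}
The code $\cC(\bfsig)$ corrects $t$ deletions.
\end{theorem}
\begin{IEEEproof}
Let $\bfy$ be obtained from $\bfx\in\cC(\bfsig)$ by $t$ deletions. The decoder proceeds in four steps.
\begin{enumerate}
\item \emph{Tags.} From~\eqref{eq:C1} and $\bfy$, it computes the first $t$ power sums of the $t$ missing tags modulo $P$. Since $P\geq N>t$, Newton's identities determine the set of missing tags. The decoder now knows all the tags. Hence it knows the rank of every received symbol, the set $A$ of missing ranks, and the sequence $\pi\setminus A$.

\item \emph{Order.} Let $\Lambda=\prod_{z\in A}g_z$, which has degree $2tB$. By the product rule and~\eqref{eq:hermite},
\[
\partial\Lambda(\theta_k)=\sum_{z\in A}\xi(z)\,b_k(z)\prod_{u\in A\setminus\{z\}}a_k(u).
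\]
Moreover, $\Lambda\bmod g_z=0$ for all $z\in A$. Taking $f=\Lambda$ in~\eqref{eq:C2} thus gives
\begin{equation}\label{eq:deliver}
\sum_{v\notin A}\langle\bfc_v,\,\Lambda\bmod g_v\rangle=\sum_{z\in A}\xi(z)\,Q_{A,z}(\pi).
\end{equation}
The left-hand side involves received payloads only. The values $Q_{A,z}(\pi)$ lie in $\F_p$, and the labels $\xi(z)$, $z\in A$, are linearly independent over $\F_p$. So~\eqref{eq:deliver} determines all $t$ of these values. By Definition~\ref{def:locator}, they determine $\pi$.

\item \emph{Payloads.} The right-hand side of~\eqref{eq:C2} is now known for every $f$. Let $z\in A$ and $0\leq i<2B$. By the Chinese remainder theorem, there is an $f$ of degree less than $2tB$ with $f\equiv X^i\pmod{g_z}$ and $f\equiv0\pmod{g_u}$ for all $u\in A\setminus\{z\}$. For this $f$, the only unknown in~\eqref{eq:C2} is coordinate $i$ of $\bfc_z$, and it appears with coefficient one. This recovers all the missing payloads.

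\item \emph{Fillers.} The equations~\eqref{eq:C3} form a nonsingular Vandermonde system in the $t$ missing fillers.
\end{enumerate}
The decoder has found all $n$ symbols and their order, and hence $\bfx$.
\end{IEEEproof}

\begin{corollary}\label{cor:size}
If a $(B,p)$-locator exists and $q\geq n^2p^{2tB}$, then
\[
r(n,q,t)\leq t\log q+t\log p+t+2 .
\]
\end{corollary}
\begin{IEEEproof}
Since $N\geq n^2$, there are at least $N^n\big(1-\binom n2/N\big)\geq N^n/2$ sequences of $n$ distinct tags. For some $\bfsig$, at least $N^n/(2P^t)\geq N^{n-t}/2^{t+1}$ of them satisfy~\eqref{eq:C1}. Fix one such sequence, which also fixes $\pi$.

Both sides of~\eqref{eq:C2} are $\K$-linear in $f$, so~\eqref{eq:C2} amounts to $2tB+1$ equations in the $2Bn$ payload coordinates. Their left-hand sides are linearly independent. Indeed, a dependence would give a nonzero $f$ of degree at most $2tB$ that is divisible by every $g_v$, whereas $\prod_v g_v$ has degree $2nB>2tB$. The number of solutions is therefore
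\[
|\K|^{2Bn-2tB-1}=p^{2tB(n-t)}\,p^{-t}.
\]
The system~\eqref{eq:C3} has $p^{s(n-t)}$ solutions. By~\eqref{eq:q0} and the inequality $(1-n^{-2})^n\geq1/2$,
\[
|\cC(\bfsig)|\geq\frac{q_0^{\,n-t}}{2^{t+1}p^t}\geq\frac{q^{n-t}}{2^{t+2}p^t},
\]
and the result follows from Theorem~\ref{th:reduction}.
\end{IEEEproof}

It remains to find locators in which $p$ is not much larger than $n$ and $B$ is small.

\section{Codes with Optimal Redundancy up to an Additive Constant}\label{sec:constant}

Our first locator consists of ordinary VT syndromes. If we mark a subset of $[n]$, then an ordering $\pi$ becomes a binary word, and the VT syndrome of this word is the sum of the positions of the marked elements. When $\pi$ is replaced by $\pi'$, the syndrome changes by the sum of their displacements.

\begin{example}
Return to Example~\ref{ex:perm}. If only the element $1$ is marked, the VT syndrome changes by $\Delta_1=2$, and the misplacement of $1$ is detected. If $\{1,2,6\}$ is marked, both orderings become $(0,1,1,1,0,0)$. The two marked survivors have cancelled the contribution of the element $1$.
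\end{example}

Marking every element separately would take $n$ syndromes. Instead, we use a few subsets, and we add up the syndromes of those that contain $z$. The subsets are chosen so that every other element is counted far less often than $z$.

Let $D\geq2$ be an integer, let $\ell=2tD$, and let $M$ be the smallest prime with $M\geq\max\{\ell,n^{1/D}\}$. By Bertrand's postulate,
\begin{equation}\label{eq:M}
M\leq2\max\{\ell,n^{1/D}\}.
\end{equation}
Assign to the elements $v\in[n]$ distinct polynomials of degree less than $D$ over $\F_M$. The \emph{signature} $(v[1],\ldots,v[\ell])$ of $v$ lists the values of its polynomial at $\ell$ fixed distinct points, written as integers in $\{0,\ldots,M-1\}$. Let $m(u,v)$ be the number of indices $j$ with $u[j]=v[j]$. Then
\begin{equation}\label{eq:agree}
m(v,v)=\ell,\qquad m(u,v)\leq D-1\quad\text{for } u\neq v.
\end{equation}

\begin{lemma}\label{lem:first}
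If $\ell M\leq n/2$ and $p>2\ell n$ is a prime, then there is an $(\ell M,p)$-locator.
\end{lemma}
\begin{IEEEproof}
Index the syndromes by the pairs $k=(j,\mu)\in[\ell]\times\{0,\ldots,M-1\}$. Let $a_k(v)=1$ for all $v$. Let $b_k(v)=1$ if $v[j]=\mu$, and $b_k(v)=0$ otherwise. Finally, let
\[
F_k(\pi)=\sum_{i=1}^n i\,b_k(\pi_i)\bmod p .
\]
Then~\eqref{eq:Q} becomes
\[
Q_{A,z}(\pi)=\sum_{v=1}^n m(z,v)\pos_\pi(v)\bmod p.
\]

Let $\pi\neq\pi'$ satisfy $\pi\setminus A=\pi'\setminus A$, and choose $z\in A$ for which $L=|\Delta_z|$ is largest. Then $1\leq L<n$. The difference $Q_{A,z}(\pi')-Q_{A,z}(\pi)$ is the residue of the integer
\[
E=\ell\,\Delta_z+\sum_{v\neq z}m(z,v)\,\Delta_v .
\]
Claim~\ref{cl:slide} gives $\sum_{v\neq z}|\Delta_v|\leq(t-1)L+tL$. By~\eqref{eq:agree}, the second term of $E$ has absolute value at most $(D-1)(2t-1)L<\ell L$. Consequently $0<|E|<2\ell L<p$, and $E$ is nonzero modulo $p$.
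\end{IEEEproof}

\begin{theorem}\label{th:constant}
Fix $t\geq2$ and $0<\delta\leq1$. For all sufficiently large $n$ and all $q$ with $\log q\geq n^{\delta}$,
\[
-\log t!-o(1)\;\leq\; r(n,q,t)-t\log q-t\log n\;\leq\; t\log\big(16t\lceil2/\delta\rceil\big)+2 .
\]
\end{theorem}
\begin{IEEEproof}
The lower bound is Claim~\ref{cl:packing}. For the upper bound, take $D=\lceil2/\delta\rceil$ and a prime $p$ with $4tDn<p\leq8tDn$. By~\eqref{eq:M}, we have $B=\ell M=O(n^{\delta/2})$. For large $n$, it follows that $B\leq n/2$ and that $2\log n+2tB\log p\leq n^{\delta}$. Lemma~\ref{lem:first} and Corollary~\ref{cor:size} now apply.
\end{IEEEproof}

Taking $q=2^n$ settles the case of the criss-cross deletion model~\cite{WBWY} in which only rows are lost.

\begin{corollary}\label{cor:rows}
The optimal redundancy of a code of binary $n\times n$ arrays that corrects the deletion of any $t$ rows is $tn+t\log n+O(1)$ bits.
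\end{corollary}

\section{Codes for Alphabets of Polynomial Size}\label{sec:poly}

By~\eqref{eq:qbig}, an alphabet of polynomial size leaves room for only a constant number of syndromes. In the previous section, the transpositions caused by the other deleted elements were outweighed. We now cancel them exactly, by using weights that vanish on those elements. This is the purpose of the functions $a_k$, which have so far been constant.

The combination delivered for $z$ has two components. A coarse component determines between which two survivors $z$ lies. A fine component orders the deleted elements that lie between the same two survivors.

\textbf{Part 1. The two components.} Keep the signatures of Section~\ref{sec:constant}, and let $W=\ell M^{4t}$. For a set $A$ of size $t$, an element $z\in A$ and an index $j\in[\ell]$, define the integer polynomials
\[
R_j(Y)=\prod_{u\in A\setminus\{z\}}(Y-u[j])^2,\qquad U_j(Y)=(Y-z[j])^2R_j(Y).
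\]
Both have degree at most $2t$. They give rise to the weights
\[
h(v)=\sum_{j=1}^{\ell}R_j(v[j]),\qquad w(u,v)=\sum_{j=1}^{\ell}U_j(u[j])\,R_j(v[j]),
\]
whose dependence on $A$ and $z$ we suppress.

\begin{claim}\label{cl:weights}
The weights are integers between $0$ and $W$, and they have the following properties.
\begin{enumerate}
\item If $u\in A$ or $v\in A\setminus\{z\}$, then $w(u,v)=0$. If $v\in A\setminus\{z\}$, then $h(v)=0$.
\item If $u\notin A$, then $w(u,z)\geq1$. Also, $h(z)\geq1$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Each summand is a product of at most $2t-1$ squares, each smaller than $M^2$. This gives the range. In the cases listed in 1), every summand has a zero factor. For 2), let $u\notin A$. By~\eqref{eq:agree}, we have $U_j(u[j])=0$ for at most $t(D-1)$ indices $j$, and $R_j(z[j])=0$ for at most $(t-1)(D-1)$ indices $j$. Since $\ell=2tD$, there is an index for which both are positive.
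\end{IEEEproof}

The coarse and the fine component are the integers
\[
G_{A,z}(\pi)=\sum_{1\leq i<i'\leq n}w(\pi_i,\pi_{i'}),\qquad H_{A,z}(\pi)=\sum_{i=1}^n i\,h(\pi_i),
\]
and we combine them into
\[
T_{A,z}(\pi)=3t^2W\,G_{A,z}(\pi)+H_{A,z}(\pi).
\]
By Claim~\ref{cl:weights}, $G_{A,z}$ increases whenever $z$ slides to the right past a survivor, and it is unchanged when any other element of $A$ is moved.

\begin{lemma}\label{lem:separate}
Let $\pi\neq\pi'$ satisfy $\pi\setminus A=\pi'\setminus A$. Then there is a $z\in A$ such that
\[
0<|T_{A,z}(\pi')-T_{A,z}(\pi)|\leq5t^2W^2n .
\]
\end{lemma}
\begin{IEEEproof}
Write $\pi\setminus A=(u_1,\ldots,u_{n-t})$. By part 1) of Claim~\ref{cl:weights}, for every $z\in A$,
\begin{equation}\label{eq:G}
G_{A,z}(\pi)=\sum_{i<i'}w(u_i,u_{i'})+\sum_{i=1}^{\gap_\pi(z)}w(u_i,z).
\end{equation}
The same formula holds for $\pi'$, with the same first sum. Let
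\[
\Gamma=\max_{z\in A}|\gap_{\pi'}(z)-\gap_\pi(z)| .
\]

Suppose first that $\Gamma\geq1$, and let $z$ attain the maximum. By~\eqref{eq:G} and Claim~\ref{cl:weights},
\[
\Gamma\leq|G_{A,z}(\pi')-G_{A,z}(\pi)|\leq W\Gamma .
\]
The position of an element of $A$ exceeds its gap by a number between $1$ and $t$. Hence $|\Delta_v|\leq\Gamma+t-1\leq t\Gamma$ for all $v\in A$, and Claim~\ref{cl:slide} gives $\sum_{v=1}^n|\Delta_v|\leq2t^2\Gamma$. It follows that
\[
|H_{A,z}(\pi')-H_{A,z}(\pi)|=\Big|\sum_{v=1}^n h(v)\Delta_v\Big|\leq2t^2W\Gamma .
\]
The change in $T_{A,z}$ therefore has absolute value at least $t^2W\Gamma>0$ and at most $5t^2W^2\Gamma\leq5t^2W^2n$.

Suppose next that $\Gamma=0$. The position of $u_i$ equals $i$ plus the number of elements of $A$ whose gap is less than $i$. So every survivor has displacement zero. Since $\pi\neq\pi'$, some $z\in A$ has $\Delta_z\neq0$. For this $z$, the value of $G_{A,z}$ is unchanged by~\eqref{eq:G}. As $h$ vanishes on $A\setminus\{z\}$, the value of $H_{A,z}$ changes by exactly $h(z)\Delta_z$, which is nonzero and has absolute value at most $Wn$.
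\end{IEEEproof}

\textbf{Part 2. Expressing the components through few syndromes.} The syndromes of a locator may not depend on $A$. We separate the dependence on $A$ from the dependence on $\pi$ by interpolation.

\begin{lemma}\label{lem:second}
Let $B=\ell(2t+1)(2t+2)$. If $B\leq n/2$ and $p>5t^2W^2n$ is a prime, then there is a $(B,p)$-locator.
\end{lemma}
\begin{IEEEproof}
Let $J=\{-1,-2,\ldots,-(2t+1)\}$. Its elements are distinct modulo $p$. Let $\lambda_\alpha\in\F_p[Y]$, $\alpha\in J$, be the Lagrange polynomials for these nodes, so that $f=\sum_{\alpha\in J}f(\alpha)\lambda_\alpha$ whenever $\deg f\leq2t$. We use two kinds of indices, and all the formulas below are read modulo $p$. For $k=(j,\alpha,\beta)\in[\ell]\times J\times J$, let
\begin{gather*}
a_k(v)=(\alpha-v[j])^2(\beta-v[j])^2,\qquad b_k(v)=(\alpha-v[j])^2,\\
F_k(\pi)=3t^2W\sum_{i<i'}\lambda_\alpha(\pi_i[j])\,\lambda_\beta(\pi_{i'}[j]).
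\end{gather*}
For $k=(j,\alpha)\in[\ell]\times J$, let
\[
a_k(v)=(\alpha-v[j])^2,\qquad b_k(v)=1,\qquad F_k(\pi)=\sum_{i=1}^n i\,\lambda_\alpha(\pi_i[j]).
\]
There are $B$ indices in total. No $a_k$ vanishes, because $0<|\alpha-v[j]|\leq M+2t<p$ for all $\alpha\in J$.

The coefficient of $F_k(\pi)$ in~\eqref{eq:Q} equals $U_j(\alpha)R_j(\beta)$ for an index of the first kind, and $R_j(\alpha)$ for an index of the second kind. Since $U_j$ and $R_j$ have degree at most $2t$, summing over $\alpha$ and $\beta$ yields
\[
Q_{A,z}(\pi)=3t^2W\sum_{i<i'}\sum_{j=1}^{\ell}U_j(\pi_i[j])\,R_j(\pi_{i'}[j])+\sum_{i=1}^n i\sum_{j=1}^{\ell}R_j(\pi_i[j])=T_{A,z}(\pi)
\]
in $\F_p$. The result follows from Lemma~\ref{lem:separate} and the choice of $p$.
\end{IEEEproof}

\textbf{Part 3. Choosing the parameters.} A larger $D$ makes the weights smaller, and hence brings $p$ closer to $n$. It also increases $B$, and hence the alphabet size. Balancing the two effects gives our main result.

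\begin{theorem}\label{th:poly}
For every fixed $t\geq2$ there is a constant $C$ such that, for all sufficiently large $n$ and all $q\geq n^{C}$,
\[
-\log t!-o(1)\;\leq\; r(n,q,t)-t\log q-t\log n\;\leq\; O\!\left(\frac{\log^2n}{\log q}+\log\log n\right).
\]
\end{theorem}
\begin{IEEEproof}
Let $D$ be an integer with $2\leq D\leq\log n$, and let $p$ be a prime with $5t^2W^2n<p\leq10t^2W^2n$. By~\eqref{eq:M}, we have $\log M\leq(\log n)/D+\log(4tD)$. As $W^2=\ell^2M^{8t}$, this gives
\begin{equation}\label{eq:logp}
\log p\leq\Big(1+\frac{8t}{D}\Big)\log n+O(\log D).
\end{equation}
In particular, $\log p=O(\log n)$. The number of syndromes in Lemma~\ref{lem:second} is $B=O(D)$, which is at most $n/2$ for large $n$. Hence there is a constant $c$, depending only on $t$, such that~\eqref{eq:qbig} holds whenever $\log q\geq cD\log n$. In that case, Corollary~\ref{cor:size} and~\eqref{eq:logp} show that
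\begin{equation}\label{eq:tradeoff}
r(n,q,t)\leq t\log q+t\log n+\frac{8t^2}{D}\log n+O(\log D).
\end{equation}
Now let $C=\max\{2c,3t+3\}$. For $q\geq n^C$, choose
\[
D=\left\lfloor\min\left\{\frac{\log q}{c\log n},\ \log n\right\}\right\rfloor\geq2 .
\]
Then $(\log n)/D=O(\log^2n/\log q+1)$ and $\log D\leq\log\log n$, so~\eqref{eq:tradeoff} gives the upper bound. The lower bound is Claim~\ref{cl:packing}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Fix $t\geq2$. If $\log q/\log n\to\infty$, then
\[
r(n,q,t)=t\log q+(t+o(1))\log n .
\]
Furthermore, for every $\varepsilon>0$ there is a constant $C'$ such that $r(n,q,t)\leq t\log q+(t+\varepsilon)\log n$ for all sufficiently large $n$ and all $q\geq n^{C'}$.
\end{corollary}

\begin{remark}
The codes behind Theorems~\ref{th:constant} and~\ref{th:poly} can be constructed, encoded and decoded deterministically in time polynomial in $n$ and $\log q$. The degree of the polynomial depends on $t$. The details are in Appendix~\ref{app:complexity}.
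\end{remark}

\section{Conclusion}

We showed that over alphabets of superpolynomial size, the positions of $t$ deletions cost $(t+o(1))\log n$ bits of redundancy, as the sphere-packing bound predicts. The construction treats misplaced symbols as adjacent transpositions, measures each displacement by a suitably weighted VT syndrome, and lets the deleted symbols themselves select the weights. Table~\ref{tab:summary} collects the resulting bounds.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{Redundancy of the Codes for a Fixed Number $t$ of Deletions.}\label{tab:summary}
\begin{tabular}{c|c|c}
Alphabet size & Result & Redundancy (in bits)\\ \hline
$q\geq n^{C'}$, with $C'$ depending on $t$ and $\varepsilon$ & Corollary~\ref{cor:main} & $t\log q+(t+\varepsilon)\log n$\\
$q=n^{\omega(1)}$ & Corollary~\ref{cor:main} & $t\log q+(t+o(1))\log n$\\
$\log q\geq\log^2 n$ & Theorem~\ref{th:poly} & $t\log q+t\log n+O(\log\log n)$\\
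$\log q\geq n^{\delta}$ & Theorem~\ref{th:constant} & $t\log q+t\log n+O(1)$
\end{tabular}
\end{table}

Several questions remain. We do not know whether the coefficient $t+o(1)$ can be reached with $q=n^{C}$ for a single constant $C$ depending on $t$, or whether the term $-\log t!$ in Theorem~\ref{th:constant} is attainable. Binary codes and permutation codes appear to need a different idea, since their symbols have no room for a payload.

\appendices

\section{Proof of Claim~\ref{cl:packing}}\label{app:packing}

Let $\cC$ correct $t$ deletions. A word with at least $n-t$ distinct symbols has at least $n-2t$ symbols that occur exactly once. Deleting different $t$-subsets of these gives different subsequences. Since no two codewords share a subsequence of length $n-t$, the code contains at most $q^{n-t}/\binom{n-2t}{t}$ such words.

Every other word has $t+1$ positions that each repeat the symbol of an earlier position. It is determined by these positions, the earlier positions that they repeat, and its remaining $n-t-1$ symbols. The number of such words is at most $n^{2t+2}q^{n-t-1}\leq q^{n-t}/n^{t+1}$. Adding the two bounds gives $|\cC|\leq(t!+o(1))\,q^{n-t}/n^t$.

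\section{Encoding and Decoding Complexity}\label{app:complexity}

In both constructions, $p$, $N$, $P$ and $|\K|$ are bounded by polynomials in $n$, and the functions $a_k$, $b_k$ and $F_k$ are given by explicit formulas. The primes and a representation of $\K$ can be found by exhaustive search. So can the elements $\eta$ in Lemma~\ref{lem:moduli}, using greatest common divisors to test coprimality.

Let $\nu(i,j,\bfsig)$ be the number of $j$-subsets of $\{0,\ldots,i-1\}$ whose first $t$ power sums modulo $P$ equal $\bfsig$. Then
\[
\nu(i+1,j,\bfsig)=\nu(i,j,\bfsig)+\nu\big(i,j-1,\bfsig-(i,i^2,\ldots,i^t)\big).
\]
The table of these numbers for $i\leq N$ and $j\leq n$ has $O(NnP^t)$ entries, so it can be computed in polynomial time. We choose $\bfsig$ to maximize $\nu(N,n,\bfsig)$. The code $\cC(\bfsig)$ then has the size guaranteed in the proof of Corollary~\ref{cor:size}.

A message consists of an index of a tag set satisfying~\eqref{eq:C1}, an index of an ordering $\pi$, and values for the free variables of the linear systems~\eqref{eq:C2} and~\eqref{eq:C3}. The two indices are converted into the tag set and the ordering by enumerative coding~\cite{Cover}, using the table above for the former. The coefficient matrices of the two systems do not depend on the message, so the free variables can be fixed in advance, and Gaussian elimination supplies the remaining ones. This is a bijection onto $\cC(\bfsig)$ that is computable in polynomial time in both directions.

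The decoder follows the proof of Theorem~\ref{th:reduction}. In Step 1, it finds the missing tags by testing all $N$ candidates as roots of the polynomial given by Newton's identities. In Step 2, it tries the at most $n^t$ ways of inserting $A$ into $\pi\setminus A$, and it keeps the one that satisfies~\eqref{eq:deliver}. Steps 3 and 4 are linear algebra.

\end{document}
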